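\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Generalized and weighted Strichartz estimates]{A short proof of the generalized and weighted Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the generalized Strichartz estimates of Jiang, Wang and Yu for $e^{it\D^a}$, with all $a>0$, all $n\ge2$ and the same angular regularity. The same argument proves their weighted estimates, with no restriction on the order of $q$ and $r$. It uses no Bessel functions, no Littlewood--Paley theorem and no interpolation theorem. The required gain of angular regularity comes from the fact that the spherical Laplacian is a differential operator with polynomial coefficients.
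\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the generalized and weighted Strichartz estimates of Jiang, Wang and Yu \cite{JWY} directly from Plancherel's theorem and Sobolev's inequality.

Let $n\ge2$, $a>0$ and $\D=\sqrt{-\Delta}$ on $\R^n$. The classical Strichartz estimates \cite{Str77,KT98} bound $e^{it\D^a}f$ in $L^q_tL^r_x$ by a norm $\|f\|_{\dot H^s}$. For the wave equation ($a=1$), more pairs $(q,r)$ become available when $f$ is smooth in the angular variable. To measure this smoothness, write $x=\rho\om$ with $\om\in\Sp^{n-1}$, and put
\[
\Delta_\om=\sum_{i<j}(x_i\pa_j-x_j\pa_i)^2,\qquad \La_\om=\sqrt{1-\Delta_\om},\qquad
\|f\|_{\dot H^{s,b}_\om}=\|\La_\om^b\D^sf\|_{L^2}.
\]
Here $s<n/2$, and $b$ may have either sign. In the mixed norm $L^r_{|x|}L^2_\om$, the radial integral is taken with respect to $\rho^{n-1}d\rho$. Throughout the paper,
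\begin{equation}\label{exponents}
\sigma=(n-1)\Big(\frac12-\frac1r\Big),\qquad s=\al+n\Big(\frac12-\frac1r\Big)-\frac aq,
\end{equation}
and implicit constants depend only on $n,a,q,r,\al$. We are concerned with the three estimates in Table 1.

\medskip
\begin{center}
Table 1. Estimates for $u=e^{it\D^a}f$, with $q,r\ge2$.
\smallskip

{\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|lllll|}
\hline
Name & Bound for & Norm of $f$ & Range & No.\\
\hline
Generalized & $u\in L^q_tL^r_x$ & $\dot H^{s,1/q}_\om$ & $\al=0$, $\frac1q<\sigma$, $r<\infty$ & (I)\\
Weighted & $|x|^{-\al}u\in L^q_tL^r_x$ & $\dot H^{s,1/q-\al}_\om$ & $\frac1q-\sigma<\al<\frac nr$, $r<\infty$ & (II)\\
Mixed norm & $|x|^{-\al}u\in L^q_tL^r_{|x|}L^2_\om$ & $\dot H^{s,1/q-\al-\sigma}_\om$ & $\frac1q-\sigma<\al<\frac nr$ & (III)\\
\hline
\end{tabular}}
\end{center}
\medskip

We first review the earlier proofs. For $a=1$, estimates with angular regularity in the range of (I) go back to Sterbenz \cite{St05}. An appendix to that paper contains Rodnianski's idea of combining a Morawetz estimate with Sobolev embedding on the sphere. The angular gain in (III) was found for $q=r=2$ by Hoshiro \cite{Ho97} and Sugimoto \cite{Su98}. Fang and Wang \cite{FW11} proved (III) for $q=r$ and all $a>0$, by evaluating a Weber--Schafheitlin integral of Bessel functions, applying Stirling's formula and interpolating.

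The proof of (I) in \cite{JWY} starts from the Fang--Wang estimate. It then uses Rodnianski's decomposition into unit cubes, an $L^q$--$L^\infty$ Bernstein inequality on the sphere, the Littlewood--Paley theorems on $\R^n$ and on $\Sp^{n-1}$, and a further interpolation. Separate arguments there give (II) for $q\le r$ and a form of (III) for $q\ge r$. For $a=1$ and $q=2$, D'Ancona and Luc\`a \cite{DL12} derived estimates of types (II) and (III) from the Fang--Wang estimate and a mixed norm Stein--Weiss inequality.

Closest to our argument are the works of Cho and Lee \cite{CL13} and of Guo, Lee, Nakanishi and Wang \cite{GLNW}. Both treat one spherical harmonic and one dyadic shell at a time, using bounds for Bessel functions that are uniform in the order. In \cite{CL13} the radius of the shell is compared with that order. In \cite[Section 2]{GLNW}, local smoothing and a radial Sobolev inequality give the $L^q_tL^r_{|x|}L^2_\om$ estimate at unit frequency for $1/q<\sigma$, with no angular gain. By itself, that estimate leads to (I) with $\sigma$ angular derivatives instead of $1/q$.

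We keep this decomposition and proceed as follows.
\begin{itemize}
\item We bound any unit frequency solution on a shell $|x|\sim R$ by local energy and Sobolev's inequality. This is the idea of \cite{St05,GLNW}, carried out without expanding in spherical harmonics.
\item We apply the same bound to the derivatives of the solution. A rotation vector field has size $R$ on the shell, so a solution of angular frequency $N$ must be small there when $R\ll N$. This step replaces all the information about Bessel functions.
\item The resulting bound decays on both sides of $R=N$. Hence Young's inequality sums the shells and the frequencies together, for all $q,r\ge2$ at once. This step replaces Littlewood--Paley theory and interpolation.
\end{itemize}
These three steps prove (III). Sobolev embedding on the sphere turns (III) into (II), and (I) is the case $\al=0$.

Here are the statements. The first is the main theorem of \cite{JWY}, Theorem 1.1 there.

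\begin{thm}[Generalized Strichartz estimates]\label{thm-gen}
Let $n\ge2$, $a>0$, $2\le q\le\infty$ and $2\le r<\infty$. Suppose that $\frac1q<(n-1)(\frac12-\frac1r)$ or $(q,r)=(\infty,2)$. Then
\[
\|e^{it\D^a}f\|_{L^q_tL^r_x}\les\|f\|_{\dot H^{s,1/q}_\om},\qquad s=n\Big(\frac12-\frac1r\Big)-\frac aq.
\]
\end{thm}

\begin{rem}
Better angular exponents than $1/q$ can be obtained by exploiting curvature; see \cite{St05,CL13,Sch16}. We do not recover those refinements. Nor do we treat the local in time estimates of \cite{JWY} or the application to the Strauss conjecture.
\end{rem}

The second statement contains both weighted estimates.

\begin{thm}[Weighted Strichartz estimates]\label{thm-wei}
Let $n\ge2$, $a>0$ and $2\le q,r\le\infty$. With $\sigma$ and $s$ as in \eqref{exponents}, suppose that
\begin{equation}\label{range}
\frac1q-\sigma<\al<\frac nr,
\end{equation}
and set $b=\frac1q-\al-\sigma$. Then
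\begin{equation}\label{mixed}
\||x|^{-\al}e^{it\D^a}f\|_{L^q_tL^r_{|x|}L^2_\om}\les\|f\|_{\dot H^{s,b}_\om}.
\end{equation}
If $r<\infty$, then also
\begin{equation}\label{weighted}
\||x|^{-\al}e^{it\D^a}f\|_{L^q_tL^r_x}\les\|f\|_{\dot H^{s,1/q-\al}_\om}.
\end{equation}
\end{thm}

\begin{rem}
Estimate \eqref{weighted} is \cite[Theorem 1.6]{JWY} without the hypothesis $q\le r$. Estimate \eqref{mixed} contains \cite[Theorem 1.7]{JWY}. That theorem assumes $r\le q$, and for $\al\ge n/q$ it requires an angular exponent greater than $-\frac{n-1}q-\sigma$, which is at least $b$.
\end{rem}

Section \ref{sec-mixed} contains the proof of \eqref{mixed}. In Section \ref{sec-gen} we deduce \eqref{weighted} and Theorem \ref{thm-gen}. Two classical inequalities are used along the way, and the Appendix gives their short proofs.

\section{$L^qL^rL^2_\om$ Weighted Strichartz Estimates}\label{sec-mixed}

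In this section we assume \eqref{range}. It implies $b<0$ and $-b<\frac nr+\sigma\le\frac n2$. Consequently
\begin{equation}\label{eps}
\ep:=\min\Big(-b,\ \frac nr-\al\Big)\quad\text{satisfies}\quad \ep>0,\qquad 2n+b-\ep>0 .
\end{equation}
For $R>0$, let $B_R=\{|x|<R\}$, let $\chi_R$ be the indicator function of the shell $\{R\le|x|<2R\}$, and write
\[
\|u\|_R=\|\chi_R\,|x|^{-\al}u\|_{L^q_tL^r_{|x|}L^2_\om}.
\]

We say that $f$ has \emph{degree $k$} if $f(\rho\,\cdot)$ is a spherical harmonic of degree $k$ for almost every $\rho$. In that case
\[
\La_\om f=N_kf,\qquad N_k=\sqrt{1+k(k+n-2)}\simeq k+1.
\]
The space $L^2(\R^n)$ is the orthogonal sum of the subspaces of functions of degree $k\ge0$. Each subspace is invariant under the Fourier transform, and hence under radial Fourier multipliers \cite[Chapter IV, Section 2]{SW71}.

\subsection{Estimates on a shell}
We say that $f\in L^2$ has \emph{unit frequency} if $\hat f$ is supported in $\{1\le|\xi|\le2\}$. Then $u=e^{it\D^a}f$ is smooth. Each $\pa_x^\ga u=e^{it\D^a}\pa^\ga f$ is again a unit frequency solution, with $\|\pa^\ga f\|_{L^2}\le2^{|\ga|}\|f\|_{L^2}$. The only space-time estimate we need is the local energy estimate
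\begin{equation}\label{local}
\|u\|_{L^q_tL^2(B_R)}\les R^{1/q}\|f\|_{L^2},\qquad R>0,
\end{equation}
for such $f$. It is proved in Appendix \ref{app-local}.

\begin{lem}\label{lem-shell}
If $f$ has unit frequency and $u=e^{it\D^a}f$, then for all $R>0$,
\[
\|u\|_R\les R^\ep(1+R)^{b-\ep}\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
Let $R\ge1$ and $I=[R,2R]$. For a smooth function $v$, put $h(\rho)=\|v(\rho\,\cdot)\|_{L^2_\om}$. Since $|I|\ge1$,
\[
\sup_Ih^2\le\int_I\big(h^2+|(h^2)'|\big)\,d\rho\les R^{1-n}\|v\|_{H^1(B_{2R})}^2 .
\]
So the norm of $h$ in $L^r(I,d\rho)$ is $\les R^{-(n-1)/2}\|v\|_{H^1(B_{2R})}$ for $r=2$ and $r=\infty$, and by H\"older's inequality for all $r$ in between. Inserting the weights $\rho^{-\al}$ and $\rho^{n-1}$, and applying \eqref{local} to $u$ and $\nabla u$, we get
\[
\|u\|_R\les R^{-\al-\sigma}\|u\|_{L^q_tH^1(B_{2R})}\les R^b\|f\|_{L^2}.
\]
For $R\le1$, the embedding $H^n(B_2)\subset L^\infty(B_2)$ and \eqref{local} give
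\[
\|u\|_R\les R^{n/r-\al}\|u\|_{L^q_tH^n(B_2)}\les R^\ep\|f\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{The gain of angular regularity}

\begin{lem}\label{lem-gain}
If $f$ has unit frequency and degree $k$, and $u=e^{it\D^a}f$, then for all $R>0$,
\[
\|u\|_R\les N_k^b\,\min\Big(\frac R{N_k},\frac{N_k}R\Big)^\ep\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
Write $N=N_k$. If $R\ge N$, the claim follows from Lemma \ref{lem-shell}, because $R^b\le N^b(N/R)^\ep$.

Let $R\le N$. The differential operator $(1-\Delta_\om)^n$ has order $2n$, and its coefficients are polynomials of degree at most $2n$. Since $u(t)$ has degree $k$, we have on $B_{2R}$ the pointwise bound
\[
N^{2n}|u|=|(1-\Delta_\om)^nu|\les(1+R)^{2n}\sum_{|\ga|\le2n}|\pa_x^\ga u|.
\]
Lemma \ref{lem-shell} makes no assumption on the degree, so it applies to each $\pa_x^\ga u$. Hence
\[
\|u\|_R\les N^{-2n}R^\ep(1+R)^{2n+b-\ep}\|f\|_{L^2}\les N^b\Big(\frac RN\Big)^\ep\|f\|_{L^2},
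\]
where the last step uses \eqref{eps} and $1+R\le2N$.
\end{proof}

\subsection{Proof of \eqref{mixed}}
Write $f=\sum_{j\in\Z}\sum_{k\ge0}f_{jk}$, where $f_{jk}$ has degree $k$ and $\hat f_{jk}$ vanishes outside $\{2^j\le|\xi|<2^{j+1}\}$. By orthogonality,
\[
\|f\|_{\dot H^{s,b}_\om}^2\simeq\sum_{j,k}c_{jk}^2,\qquad c_{jk}:=2^{js}N_k^b\|f_{jk}\|_{L^2}.
\]
By density we may assume that the sum is finite. Put
\[
u_{jk}=e^{it\D^a}f_{jk},\qquad u_k=\sum_ju_{jk},\qquad u=\sum_ku_k.
\]

With $\la=2^j$, the function $g=f_{jk}(\cdot/\la)$ has unit frequency and degree $k$. Moreover, $\|g\|_{L^2}=\la^{n/2}\|f_{jk}\|_{L^2}$ and $u_{jk}(t,x)=(e^{i\la^at\D^a}g)(\la x)$, so that
\[
\|u_{jk}\|_R=\la^{\al-n/r-a/q}\|e^{it\D^a}g\|_{\la R}.
\]
For the radii $R=2^{-m}N_k$, $m\in\Z$, Lemma \ref{lem-gain} therefore reads
\begin{equation}\label{offdiag}
\|u_{jk}\|_{2^{-m}N_k}\les2^{-\ep|j-m|}c_{jk}.
\end{equation}

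For each $k$, the shells with these radii partition $\R^n\setminus\{0\}$. As different degrees are orthogonal on every sphere,
\[
\|u(t,\rho\,\cdot)\|_{L^2_\om}^2=\sum_{k,m}\|(\chi_{2^{-m}N_k}u_k)(t,\rho\,\cdot)\|_{L^2_\om}^2 .
\]
Multiply by $\rho^{-2\al}$ and use the triangle inequality in $L^{q/2}_tL^{r/2}_{|x|}$, which is valid since $q,r\ge2$. Together with \eqref{offdiag} and Young's inequality $\ell^1*\ell^2\subset\ell^2$, this yields
\begin{align*}
\||x|^{-\al}u\|_{L^q_tL^r_{|x|}L^2_\om}^2
&\le\sum_{k,m}\|u_k\|_{2^{-m}N_k}^2\\
&\les\sum_{k,m}\Big(\sum_j2^{-\ep|j-m|}c_{jk}\Big)^2\les\sum_{j,k}c_{jk}^2 .
\end{align*}
This is \eqref{mixed}. \qed

\section{Generalized and Weighted Strichartz Estimates}\label{sec-gen}

Let $r<\infty$, and recall the Sobolev embedding on the sphere (see Appendix \ref{app-sob}),
\begin{equation}\label{sobolev}
\|g\|_{L^r(\Sp^{n-1})}\les\|\La_\om^\sigma g\|_{L^2(\Sp^{n-1})},\qquad2\le r<\infty.
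\end{equation}
Since $\La_\om$ commutes with $e^{it\D^a}$, estimates \eqref{sobolev} and \eqref{mixed} give
\[
\||x|^{-\al}e^{it\D^a}f\|_{L^q_tL^r_x}\les\||x|^{-\al}e^{it\D^a}\La_\om^\sigma f\|_{L^q_tL^r_{|x|}L^2_\om}\les\|f\|_{\dot H^{s,b+\sigma}_\om}.
\]
As $b+\sigma=\frac1q-\al$, this is \eqref{weighted}, and Theorem \ref{thm-wei} is proved.

If $\frac1q<\sigma$ and $r<\infty$, then $\al=0$ satisfies \eqref{range}, and \eqref{weighted} is the estimate of Theorem \ref{thm-gen}. The remaining case $(q,r)=(\infty,2)$ is the conservation of the $L^2$ norm. This proves Theorem \ref{thm-gen}. \qed

\section{Appendix}

Both inequalities below are well known, and so are the arguments for them.

\subsection{Sobolev embedding on the sphere}\label{app-sob}
We prove \eqref{sobolev} by the method of Chemin and Xu \cite{CX97}. We may assume that $r>2$, that $g=\sum_kg_k$ is a finite sum of spherical harmonics $g_k$ of degree $k$, and that $\sum_kN_k^{2\sigma}\|g_k\|_{L^2}^2=1$.

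The addition formula for spherical harmonics gives $\|g_k\|_{L^\infty}\les N_k^{(n-2)/2}\|g_k\|_{L^2}$ \cite[Chapter IV, Section 2]{SW71}. By the Cauchy--Schwarz inequality, for every $K>0$,
\[
\sum_{N_k\le K}\|g_k\|_{L^\infty}\les\Big(\sum_{N_k\le K}N_k^{\frac{2(n-1)}r-1}\Big)^{1/2}\les K^{(n-1)/r}.
\]
Let $C$ be the constant in this bound. Given $\tau>0$, choose $K$ with $CK^{(n-1)/r}=\tau/2$. Wherever $|g|>\tau$, we have $|\sum_{N_k>K}g_k|>\tau/2$. So $|\{|g|>\tau\}|\le4\tau^{-2}\sum_{N_k>K}\|g_k\|_{L^2}^2$. Integrating against $r\tau^{r-1}d\tau$, we obtain
\[
\|g\|_{L^r}^r\le4r\sum_k\|g_k\|_{L^2}^2\int_0^{2CN_k^{(n-1)/r}}\tau^{r-3}\,d\tau\les\sum_kN_k^{2\sigma}\|g_k\|_{L^2}^2=1 .
\]

\subsection{The local energy estimate}\label{app-local}
We prove \eqref{local} by the change of variables of Kenig, Ponce and Vega \cite{KPV91}. Split $\hat f$ into $2n$ pieces, on each of which $\pm\xi_i\ge n^{-1/2}$ for some fixed $i$ and some fixed sign. By symmetry, we may assume that $\xi_1\ge n^{-1/2}$ on the support of $\hat f$.

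Write $\xi=(\xi_1,\xi')$ and $x=(x_1,x')$. On the support of $\hat f$, the map $\xi\mapsto(|\xi|^a,\xi')$ is injective, with Jacobian $J=a|\xi|^{a-2}\xi_1\gtrsim1$. Make this change of variables in
\[
u(t,x)=(2\pi)^{-n}\int e^{i(t|\xi|^a+x'\cdot\xi')}e^{ix_1\xi_1}\hat f(\xi)\,d\xi
\]
and apply Plancherel's theorem in $(t,x')$. For every $x_1$, this gives
\[
\iint|u(t,x_1,x')|^2\,dt\,dx'=(2\pi)^{-n}\int|\hat f|^2J^{-1}\,d\xi\les\|f\|_{L^2}^2.
\]
Integration over $|x_1|<R$ proves \eqref{local} for $q=2$. The case $q=\infty$ holds because $\|u(t)\|_{L^2}=\|f\|_{L^2}$. H\"older's inequality $\|F\|_{L^q_t}\le\|F\|_{L^2_t}^{2/q}\|F\|_{L^\infty_t}^{1-2/q}$ gives the other cases.

\end{document}
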